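\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\fp}{{\bf F}_p}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\dia}{\langle\,\cdot\,\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Heights of annihilators and unramified pro-$p$ extensions of cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an irregular prime, and let $h$ be the height of the annihilator of the unramified Iwasawa module over the compositum of all $\zp$-extensions of $\Q(\mu_p)$. One always has $h \le (p+1)/2$, and Greenberg's conjecture asserts that $h \ge 2$. We give a criterion, in terms of cup products of cyclotomic units of level $p^2$, for $h$ to equal $(p+1)/2$, and we verify it for all irregular $p<100$. We also prove a general lower bound that comes within $23$ of $(p+1)/2$ for every irregular $p<1000$ other than $617$. Finally, we give a necessary and sufficient condition, with no hypothesis on $p$, for the maximal unramified pro-$p$ extension of $\Q(\mu_{p^\infty})$ to be abelian.
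\end{abstract}

\section{Introduction}

Fix an odd prime $p$. For an algebraic extension $L$ of $\Q$, write $\mf{G}_L$ for the Galois group of its maximal unramified pro-$p$ extension and $X_L$ for the abelianization of $\mf{G}_L$. Let $F=\Q(\mu_p)$, let $K=\Q(\mu_{p^\infty})$, and let $\tF$ be the compositum of the $\zp$-extensions of $F$. We are concerned with two questions.
\begin{enumerate}
\item[1.] How small is $X_{\tF}$ as a module over $\tL=\zp[[\Gal(\tF/F)]]$?
\item[2.] For which $p$ is $\mf{G}_K$ abelian?
\end{enumerate}
Both groups are trivial for regular $p$, so we suppose throughout that $p$ is irregular. Let $R$ be the set of even $k$ with $2\le k\le p-3$ such that $p$ divides the Bernoulli number $B_k$, and let $r=|R|$.

We measure $X_{\tF}$ by the height $h$ of its annihilator in $\tL$. This module is infinite, which forces $h\le (p+1)/2$. Greenberg's pseudo-nullity conjecture \cite[Conjecture 3.5]{greenberg} for $F$ is the inequality $h\ge 2$. McCallum \cite{mccallum} proved it for a class of primes with $r=1$, and McCallum and Sharifi \cite{mcs} related it to a cup product pairing on cyclotomic units. Sharifi \cite{sh} proved it for $p<1000$, and in fact bounded $h$ from below under Vandiver's conjecture. To state his bound, let $s\le (p-1)/2$ be the number of even eigenspaces of the cyclotomic $p$-units that pair surjectively onto the class group modulo $p$. Then
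$$
h\ge \frac{s}{r^2-r+1}+1 .
$$
This is deduced from a finer bound \cite[Theorem 4.2]{sh}, which is never larger than $(p-1)/2r+1$. We know of no later improvement, and of no irregular prime for which $h$ has been determined. We prove the following.

\begin{theorem}\label{main1}
For every irregular $p<100$, that is, for $p=37$, $59$ and $67$, we have $h=(p+1)/2$. Equivalently, $X_{\tF}$ has Krull dimension one.
\end{theorem}

The general criterion is Theorem \ref{exact}. The pairing of level $p$ cannot give such a result alone, since it always has certain forced zeros. We get past them by using the pairing of level $p^2$, a linear relation among the Fox derivatives of the defining relation of a Galois group, and the skew-symmetry of a Cassels--Tate pairing.

When $r\ge 2$, we replace the multiplicative loss in Sharifi's bound by an additive one. The next statement summarizes Theorem \ref{width} and Corollary \ref{thousand}.

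\begin{theorem}\label{main2}
Suppose that Vandiver's conjecture holds at $p$ and that $r\ge 2$. Let $N$ be the least order in $\Z/(p-1)\Z$ of a difference of two distinct elements of $R$. Then
$$
h\ge s+1-(p-1)N^{-1/(r-1)}.
$$
For every irregular $p<1000$ other than $617$, we have
$$
\frac{p+1}{2}-23\le h\le\frac{p+1}{2},
$$
and for $p=617$ we have $220\le h\le 309$.
\end{theorem}

For instance, $301\le h\le 324$ for $p=647$, where the lower bound of \cite{sh} is at most $108$. It is natural to ask whether $h=(p+1)/2$ for all irregular $p$. We do not prove this, and the first case we leave open is $p=101$.

As for the second question, Sharifi \cite[Theorem 5.2]{sh} gave a cup product criterion under three hypotheses: Vandiver's conjecture holds, the eigenspaces of $X_K$ are procyclic, and the elements of $R$ avoid certain congruences. Okano \cite{okano} has studied the same question for $p$-extensions of imaginary quadratic fields. Theorem \ref{abelian} is a necessary and sufficient condition that assumes none of the three hypotheses. It contains the following.

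\begin{theorem}\label{main3}
Let $\lambda$ be the $\zp$-rank of $X_K^-$. If $\lambda=1$, then $\mf{G}_K$ is abelian, whether or not Vandiver's conjecture holds at $p$. If $\lambda\ge 2$ and $\mf{G}_K$ is abelian, then Vandiver's conjecture holds at $p$, and $\lambda\le r+2$.
\end{theorem}

The cup products of level $p^2$ that enter into Theorem \ref{main1} are also the ones that decide commutativity when an eigenspace of $X_K$ is not procyclic.

\section{Cup products of cyclotomic units}

Set $n=(p-1)/2$ and $F_m=\Q(\mu_{p^m})$. For a subfield $E$ of $\tF$, let $G_E$ be the Galois group of the maximal extension of $E$ unramified outside $p$ and $\infty$, and set $G=G_F$. We write $H^i_c$ for cohomology with compact support at the primes above $p$, and $\tr$ for the trace map on $H^3_c$ of Poitou--Tate duality. Our references for duality are \cite{milne,nsw}.

The cyclotomic character $\kappa=\omega\dia$ identifies $\Gal(K/\Q)=\Delta\times\Gamma$ with $\zp^\times$. Here $\omega$ is the Teichm\"uller character and $\Gamma=\Gal(K/F)$. Let $\gamma$ generate $\Gamma$, and let $\Lambda=\zp[[\Gamma]]$. A superscript $(i)$ denotes an $\omega^i$-eigenspace. Indices such as $i$ and $k$ are read modulo $p-1$.

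We use the following facts from \cite{wash} freely. The module $X_K$ is finitely generated over $\zp$, and $X_K^-$ is torsion-free. For even $k$, the rank $\lambda_k$ of $X_K^{(1-k)}$ is positive exactly when $k\in R$. The $\Gal(K/F_m)$-coinvariants of $X_K$ form the $p$-part $A_m$ of the class group of $F_m$. The prime above $p$ in $F_m$ is unique and principal, so it splits in every unramified abelian extension, and $H^2(G_{F_m},\mu_p)=A_m/pA_m$.

\emph{Until the end of Section \ref{dimone}, except in Lemma \ref{dimM}, we assume Vandiver's conjecture at $p$.} Then each $X_K^{(1-k)}$ is cyclic over $\Lambda$, and
$$
H^2(G,\mu_p^{\otimes 2})=\bigoplus_{k\in R}A_1^{(1-k)}\otimes\mu_p .
$$
We identify each summand with $\fp$. Fix compatible primitive roots of unity $\zeta_{p^m}$, and put $\zeta=\zeta_{p^2}$. For $u,v\in(\Z/p^2\Z)^\times$, let $[u,v]_k\in\fp$ be the $k$th component of
$$
\cores_{F_2/F}\big((1-\zeta^u)\cup(1-\zeta^v)\big)\in H^2(G,\mu_p^{\otimes 2}).
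$$
Let $q\colon(\Z/p^2\Z)^\times\to\fp$ be the homomorphism with $q(1+p)=1$. For odd $i$, set
$$
e_{i,k}=\sum_u u^{i-1}[u,1]_k,\qquad e'_{i,k}=\sum_u u^{i-1}q(u)[u,1]_k ,
$$
the sums running over $(\Z/p^2\Z)^\times$. By the projection formula, $e_{i,k}$ is, up to sign, the pairing value written $(\eta_i,\eta_{k-i})_{p,F,S}$ in \cite{sh}.

The following relations are known from \cite{mcs,busuioc}. We include the short proof.

\begin{lemma}\label{steinberg}
Write $[u,v]=[u,v]_k$. Then $[tu,tv]=t^{2-k}[u,v]$ and $[-u,v]=[u,v]=-[v,u]$. If $u+v$ is prime to $p$, then
\begin{align*}
[u,v]&=[u,u+v]+[u+v,v],\\
(2+2^{2-k})[u,v]&=[2u,v]+[u,2v]+[2u,u+v]+[u+v,2v].
\end{align*}
In particular, $e_{k-i,k}=-e_{i,k}$ and $e'_{k-i,k}=e'_{i,k}$.
\end{lemma}

\begin{proof}
The cup product is equivariant and skew-symmetric, and $x\cup(1-x)=0$ if $x$ and $1-x$ are $p$-units \cite[Section 2]{mcs}. Taking $x=\zeta^v$ shows that roots of unity pair trivially with each $1-\zeta^v$. This gives the first assertions. The displayed relations follow from
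$$
\frac{1-\zeta^u}{1-\zeta^{u+v}}+\zeta^u\frac{1-\zeta^v}{1-\zeta^{u+v}}=1,\qquad
\frac{1+\zeta^u}{1-\zeta^{u+v}}-\zeta^u\frac{1+\zeta^v}{1-\zeta^{u+v}}=1
$$
and $1+\zeta^u=(1-\zeta^{2u})/(1-\zeta^u)$. For the last assertion, replace $u$ by $u^{-1}$ in the sums.
\end{proof}

Let $\chi\colon\zp^\times\to\zp^\times$ be an odd continuous character. Twisting the norm-compatible sequence $(1-\zeta_{p^m})_m$ by $\chi\kappa^{-1}$ and corestricting gives the Soul\'e class $c_\chi\in H^1(G_\Q,\zp(\chi))$. If $\chi\equiv\omega^i \bmod p$, then Vandiver's conjecture implies that $H^1(G_\Q,\fp(\omega^i))$ is one-dimensional and is spanned by the reduction of $c_\chi$. Hence $c_\chi$ generates $H^1(G_\Q,\zp(\chi))$. For odd $\chi$ and $\chi'$, the projection formula gives
\begin{equation}\label{proj}
c_\chi\cup c_{\chi'}=\sum_u\chi(u)u^{-1}\cores_{F_2/\Q}\big((1-\zeta^u)\cup(1-\zeta)\big)
\end{equation}
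in $H^2(G_\Q,(\Z/p^2\Z)(\chi\chi'))$, where the cup products on the right are twisted by $\chi\chi'\kappa^{-2}$.

Let $\tG=\Gal(\tF/F)$. As Leopoldt's conjecture holds for $F$, we have $\tG=\Gamma\times\tG^-$ with $\tG^-\cong\zp^n$. For odd $i$, let $\theta_i\colon G\to\zp$ be the restriction of $c_{\omega^i}$. The reductions $\bar\theta_i$ form a basis of $H^1(G,\fp)^-$, so the $\theta_i$ form a basis of $\Hom(\tG^-,\zp)$. By \eqref{proj}, the group $H^2(G,\fp)$ has a basis $(\epsilon_k)_{k\in R}$ such that
\begin{equation}\label{cupmodp}
\bar\theta_i\cup\bar\theta_j=\begin{cases}e_{i,k}\epsilon_k&\text{if }i+j=k\in R,\\0&\text{if }i+j\notin R.\end{cases}
\end{equation}
The number $s$ of the introduction is the number of odd $i$ such that $e_{i,k}\neq0$ for all $k\in R$.

Let $(x_i)$ be the basis of $\tG^-$ dual to $(\theta_i)$, and let $I$ be the kernel of $\tL\to\Lambda$. Let $T_i$ be the projection of $x_i-1\in\tL$ to the eigenspace of the character by which $\Delta$ acts on $x_i$. Then $T_i\equiv x_i-1\bmod I^2$, and $\tL$ is the power series ring over $\Lambda$ in the $T_i$.

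\section{The dimension of the Iwasawa module}

We let $G$ act on every $\tL$-module through $G\to\tG\subset\tL^\times$, and we set $M=H^2(G,\tL)$. Since $G$ has $p$-cohomological dimension at most $2$, we have
\begin{equation}\label{basechange}
H^2(G,W)=M\otimes_{\tL}W
\end{equation}
for every finitely generated $\tL$-module $W$. We write $\dim$ for Krull dimension.

\begin{lemma}\label{dimM}
We have $h=n+2-\dim M\le n+1$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $M$ is the inverse limit of the groups $H^2(G_E,\zp(1))$ over number fields $E\subset\tF$, with its module structure twisted by the automorphism $g\mapsto\kappa(g)g^{-1}$ of $\tL$. There are finitely many primes above $p$ in $\tF$, as the inertia group has finite index in $\tG$. Kummer theory therefore shows that this inverse limit differs from $X_{\tF}$ only by finitely generated $\zp$-modules. Thus $\max(1,\dim M)=\max(1,\dim X_{\tF})$.

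In the same way, $M/IM$ is a twist of $X_K$, so it is infinite. The cokernel of $X_{\tF}\to X_K$ is a quotient of $\Gal(\tF/K)$, so $\Gamma$ acts trivially on it, and it is a quotient of $A_1$. Hence $X_{\tF}$ is infinite too. The two dimensions are thus positive and equal. Finally, $\tL$ is a regular local ring of dimension $n+2$.
\end{proof}

Consider the $r\times n$ matrix of linear forms
$$
E(T)=(e_{k-j,k}T_{k-j})_{k\in R,\ j\text{ odd}},
$$
and let $V$ be the cone of points $t\in\overline{\bf F}_p^{\,n}$ at which $E(t)$ has rank less than $r$. The next proposition is an arithmetic form of the fact that the tangent cone to a cohomology jump locus lies in a resonance variety \cite{libgober}. The description of $IM/I^2M$ by cup products is that of \cite{sh-eis,llsww}.

\begin{proposition}\label{cone}
We have $h\ge n+1-\dim V$.
\end{proposition}

\begin{proof}
The module $\bar M=\gr_I(M)\otimes_\Lambda\fp$ is generated over the polynomial ring $\fp[T]$ by its part of degree zero, which is $H^2(G,\fp)$. By \eqref{basechange}, there is an exact sequence
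$$
H^1(G,\Lambda)\xrightarrow{\ \delta\ }M\otimes_{\tL}I/I^2\to M/I^2M .
$$
Modulo the maximal ideal of $\Lambda$, the map $\delta$ takes a class with image $x\in H^1(G,\fp)$ to $\sum_i(\bar\theta_i\cup x)T_i$. Each $\bar\theta_j$ lifts to $H^1(G,\Lambda)$, since it comes from a norm-compatible sequence. By \eqref{cupmodp}, the module $\bar M$ is a quotient of the cokernel of $E(T)$, so $\dim\bar M\le\dim V$.

As $M/IM$ is finitely generated over $\zp$, the maximal ideal of $\Lambda$ acts nilpotently on $\gr_I(M)/p$. Hence
$$
\dim M=\dim\gr_I(M)\le1+\dim\bar M ,
$$
and Lemma \ref{dimM} applies.
\end{proof}

Define the \emph{width} of $R$ to be the least $w$ for which there is an integer $\ell$ with the following property: the classes $\ell k$, for $k\in R$, are distinct modulo $p-1$ and have integer representatives $\tilde k$ with $\max\tilde k-\min\tilde k=2w$. Taking $\ell=1$ shows that $w<n$.

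\begin{theorem}\label{width}
If $w$ is the width of $R$, then $h\ge s+1-w$. We have $w=0$ if $r=1$, and $2w=\gcd(k-k',p-1)$ if $R$ consists of two elements $k$ and $k'$. For any $r\ge2$, we have $w\le(p-1)N^{-1/(r-1)}$, with $N$ as in Theorem \ref{main2}.
\end{theorem}

\begin{proof}
Fix $\ell$ and the $\tilde k$ as in the definition. For odd $i$, let $\tilde\imath\in[0,p-1)$ represent $\ell i$. Put $d=\gcd(2\ell,p-1)$. The $\tilde\imath$ run over one residue class modulo $d$, each value being taken $d/2$ times, and $d$ divides $2w$. So exactly $w$ odd classes $i$ have $\tilde\imath<2w$. The set
$$
C=\{\,i\text{ odd}\mid \tilde\imath\ge2w\text{ and }e_{i,k}\neq0\text{ for all }k\in R\,\}
$$
therefore has at least $s-w$ elements.

Let $t\neq0$ be a vector supported on $C$, and let $(a_k)_{k\in R}$ be a nonzero row vector. Choose $k$ with $a_k\neq0$ and $\tilde k$ maximal, and choose $i$ with $t_i\neq0$ and $\tilde\imath$ minimal. Suppose that $a_{k'}t_{i'}\neq0$ and $k'-i'=k-i$. Then $p-1$ divides
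$$
(\tilde k-\tilde k')+(\tilde\imath'-\tilde\imath).
$$
Both terms are nonnegative, the first is at most $2w$, and the second is less than $p-1-2w$. So both vanish, which gives $k'=k$ and then $i'=i$. The entry of $aE(t)$ in column $k-i$ is thus $a_ke_{i,k}t_i\neq0$. Hence $E(t)$ has rank $r$. The cone $V$ meets a linear subspace of dimension $|C|$ only at the origin, so $\dim V\le n-|C|$. Proposition \ref{cone} now gives $h\ge s+1-w$.

The values of $w$ for $r\le2$ are immediate. For $r\ge2$, fix $k_0\in R$. By Dirichlet's theorem on simultaneous approximation, there is an $\ell$ with $0<\ell<N$ such that each $\ell(k-k_0)/(p-1)$ is within $N^{-1/(r-1)}$ of an integer. The classes $\ell k$ are distinct because $\ell<N$, and the bound on $w$ follows.
\end{proof}

The same argument recovers \cite[Theorem 4.2]{sh}: if the translates $i+R$ for $i\in C$ are disjoint, then each column of $E(t)$ has at most one nonzero entry.

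\begin{corollary}\label{thousand}
For irregular $p<1000$, we have $h\ge(p+1)/2-23$ if $p\neq617$, and $h\ge220$ if $p=617$.
\end{corollary}

\begin{proof}
Vandiver's conjecture holds in this range. By the data at the end of \cite[Section 4]{sh}, we have $r\le3$, and $n-s$ is at most $6$, $8$ or $12$ according as $r=1$, $2$ or $3$. This settles the case $r=1$. The other primes, with $R$ taken from the tables in \cite{wash}, are listed below with the resulting lower bounds.
$$
\begin{array}{r|l|r|r||r|l|r|r}
p&R&w\le&h\ge&p&R&w\le&h\ge\\\hline
157&62,110&6&65&617&20,174,338&77&220\\
353&186,300&1&168&631&80,226&1&307\\
379&100,174&1&181&647&236,242,554&11&301\\
467&94,194&1&225&673&408,502&1&328\\
491&292,336,338&11&223&691&12,200&1&337\\
547&270,486&3&263&809&330,628&1&396\\
587&90,92&1&285&929&520,820&2&455
\end{array}
$$
For $p=491$, $617$ and $647$ we used $\ell=11$, $33$ and $2$. These give the representatives $\{272,266,288\}$, $\{44,198,66\}$ and $\{472,484,462\}$.
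\end{proof}

\section{Iwasawa modules of dimension one}\label{dimone}

We begin with two general lemmas. The first is algebraic.

\begin{lemma}\label{algebra}
Let $B$ be a power series ring over $\zp$ in $z\le3$ variables, and let $\mf n$ be the ideal generated by the variables. Let $J\subseteq\mf n$ be an ideal with $p\mf n\subseteq J+\mf n^2$. Suppose that some $g\in J\cap\mf n^2$ has quadratic part that is nondegenerate modulo $p$. If $\dim B/J>1$, then $z=3$ and $J=(g)+\pi\mf n$ for some $\pi\in p+\mf n$.
\end{lemma}

\begin{proof}
Let $D=B/J$, and let $S$ be the quotient of the polynomial ring in $z$ variables over $\fp$ by the quadratic part of $g$. Write $S_+$ for its ideal of positive degree. The ring $\gr_{\mf n}D$ is $\zp$ in degree zero, and its part of positive degree is a quotient of $S_+$. If $\dim D>1$, it follows that $z=3$. Then $S$ is a two-dimensional Cohen--Macaulay domain. Its proper quotients have dimension at most one, so $\gr_{\mf n}D=\zp\oplus S_+$.

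We construct elements $\pi_m\in p+\mf n$ with $\pi_m\mf nD\subseteq\mf n^{m+1}D$, starting from $\pi_1=p$. Multiplication by $\pi_m$ induces an $S$-linear map $S_+\to S$ of degree $m$. As $S$ has depth two, $\Hom_S(S_+,S)=S$, so this map is multiplication by an element of $S_m$. Subtracting from $\pi_m$ a lift of that element to $\mf n^m$ gives $\pi_{m+1}$.

The limit $\pi$ of the $\pi_m$ satisfies $\pi\mf n\subseteq J$. The ideal $J'=(g)+\pi\mf n$ is contained in $J$, and $\gr_{\mf n}(B/J')$ is also a quotient of $\zp\oplus S_+$. So $B/J'\to D$ is an isomorphism on graded rings, and $J'=J$.
\end{proof}

The second is a form of the skew-symmetry of the Cassels--Tate pairing (cf.\ \cite{flach}). We give a proof, since we must allow coefficients of characteristic $p$. A superscript $c$ denotes the conjugate under complex conjugation.

\begin{lemma}\label{cassels}
Let $\mc O$ be a complete discrete valuation ring with uniformizer $\varpi$ and finite residue field of characteristic $p$. Let $\chi\colon G\to1+\varpi\mc O$ be a continuous character with $\chi\chi^c=\kappa$, and suppose that $H^2(G,\mc O(\chi))$ is a finite cyclic $\mc O$-module. Then the connecting map
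$$
H^1(G,\mc O/\varpi)\to H^2(G,\mc O(\chi))
$$
kills every class that is locally trivial at $p$.
\end{lemma}

\begin{proof}
Let $W$ be the representation of $G_{F^+}$ induced from $\mc O(\chi)$, where $F^+$ is the real subfield of $F$. By Shapiro's lemma, we may work with the cohomology of $W$ over $F^+$. The determinant of $W$ is $\kappa$ on $G$ and $-1$ on complex conjugation, so there is a perfect alternating pairing $W\times W\to\mc O(1)$.

Put $W_m=W/\varpi^mW$, and take $m\ge1$ such that $\varpi^m$ kills $H^2(W)$. Then $H^2(W)=H^2(W_m)$. The dual module $H^1_c(W_m)$ is cyclic as well. Let $\beta$ denote the Bockstein maps attached to $0\to\mc O/\varpi^m\to\mc O/\varpi^{2m}\to\mc O/\varpi^m\to0$. The Bockstein map on $H^2_c((\mc O/\varpi^m)(1))$ is zero, since the map that follows it on $H^3_c$ is the injection $\mc O/\varpi^m\to\mc O/\varpi^{2m}$. For $x,y\in H^1_c(W_m)$, we obtain
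$$
0=\beta(x\cup y)=\beta x\cup y-x\cup\beta y=\beta x\cup y+\beta y\cup x,
$$
the last step because the pairing on $W$ is alternating. So $\tr(\beta x\cup y)$ is a skew-symmetric form on a cyclic module, and it vanishes as $p$ is odd. By duality, $\beta x$ has trivial image in $H^2(W_m)=H^2(W)$ for all $x$.

A locally trivial class lifts to $H^1_c(W_1)$. We conclude by taking $x$ to be the image of this lift under $\varpi^{m-1}\colon W_1\to W_m$.
\end{proof}

For the rest of the section, suppose that $R=\{k\}$ and $X_K\cong\zp$, and drop the subscript $k$. Let $1-\nu$ be the zero of the $p$-adic $L$-function of $\omega^k$, and put $\psi=\omega^k\dia^\nu$. By \cite[Theorem 10.16]{wash}, the group $\Gal(K/\Q)$ acts on $X_K$ through $\kappa\psi^{-1}$. Thus $\tG$ acts on $M/IM\cong\zp$ through $\psi$, and
$$
H^2(G_\Q,\zp(\psi))=H^2(G,\zp(\psi))\cong\zp .
$$
For odd $\chi$, define
$$
\mc L(\chi)=c_\chi\cup c_{\psi\chi^{-1}}\in\zp ,
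$$
and put $\mc L_i=\mc L(\omega^i)$. We have $\mc L(\psi\chi^{-1})=-\mc L(\chi)$. Since $\langle u\rangle\equiv1+pq(u)\bmod p^2$, formula \eqref{proj} shows that, for a suitable identification with $\zp$,
\begin{equation}\label{taylor}
\mc L_i\equiv e_i\bmod p,\qquad \mc L(\omega^i\dia^t)\equiv\mc L_i+pte'_i\bmod p^2 .
\end{equation}
Let $Z$ be the set of odd classes $i$ such that $i=1-k$, $i=2k-1$ or $2i=k$. The next lemma shows that these are zeros of the pairing.

\begin{lemma}\label{zeros}
Suppose that $\nu\not\equiv0,1,\frac12\bmod p$. Let $i\in Z$, and suppose that $e'_i\neq0$. Then $\mc L_i$ and $\mc L_i+\mc L_{k-i}$ both have valuation exactly one.
\end{lemma}

\begin{proof}
Let $\chi_0=\kappa\psi^{-1}$. As $\chi_0$ is nontrivial on $\Delta$, an isomorphism $X_K\to\zp(\chi_0)$ extends to a class $c\in H^1(G_\Q,\zp(\chi_0))$ that is locally trivial at $p$. It is nonzero modulo $p$, so it is a unit multiple of $c_{\chi_0}$. Lift it to $\tilde c\in H^1_c$. By duality, cup product with $\tilde c$ is injective on $H^2(G_\Q,\zp(\psi))\cong\zp$. Since $\tilde c\cup c=\tilde c\cup\tilde c=0$, we get $\mc L(\chi_0)=0$.

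By skew-symmetry, $\mc L$ also vanishes at $\psi\chi_0^{-1}$ and at any odd square root of $\psi$. So $\mc L(\omega^i\dia^t)=0$ for one of $t=1-\nu$, $2\nu-1$ and $\nu/2$, all of which are units. By \eqref{taylor}, we have $\mc L_i\equiv-pte'_i\bmod p^2$, and
$$
\mc L_i+\mc L_{k-i}=\mc L_i-\mc L(\omega^i\dia^\nu)\equiv-p\nu e'_i\bmod p^2 .
$$
\end{proof}

The proof also shows that $\bar\theta_{1-k}$ is an unramified character of $G$, locally trivial at $p$. Note that $|Z|\le3$ if $p\equiv3\bmod4$ or $4\mid k$.

We can now prove the criterion. Fox derivatives and the Hilbert class field already play a role in McCallum's proof of pseudo-nullity \cite{mccallum}.

\begin{theorem}\label{exact}
Suppose that Vandiver's conjecture holds at $p$, that $R=\{k\}$, and that $X_K\cong\zp$. Suppose further that
\begin{enumerate}
\item[a.] $|Z|\le3$ and $\nu\not\equiv0,1,\frac12\bmod p$,
\item[b.] $e_i\neq0$ for all odd $i\notin Z$, and $e'_i\neq0$ for all $i\in Z$.
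\end{enumerate}
Then $h=(p+1)/2$.
\end{theorem}

\begin{proof}
By Lemma \ref{dimM}, we must show that $\dim M=1$.

\emph{Step 1: a presentation of $M$.} The maximal pro-$p$ quotient $\mc G$ of $G$ has the same cohomology as $G$ on the modules considered here \cite[(10.4.8)]{nsw}. It has cohomological dimension two, $n+2$ generators and one relation. Choose generators that map to $\gamma$, the $x_j$, and $1$ in $\tG$, and call them $\gamma$, $x_j$ and $y$. Let $g_\gamma,g_j,g_y\in\tL$ be the images of the Fox derivatives of the relation. The cohomology of a finitely generated $\tL$-module $W$ is computed by a complex $W\to W^{n+2}\to W$. A $1$-cocycle is represented in it by its values on the generators, and the second map is given by the Fox derivatives. Hence $M=\tL/J$, where $J$ is generated by these derivatives, and
\begin{equation}\label{fox}
g_\gamma(\gamma-1)+\sum_jg_j(x_j-1)=0 .
\end{equation}
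The ideal $J$ is the annihilator of $M$, so it is stable under $\Delta$.

Let $T_0=\gamma-\psi(\gamma)$, and let $P=(T_0)+I$ be the kernel of $\psi\colon\tL\to\zp$. Our description of $M/IM$ says that $J+I=P$.

\emph{Step 2: the linear terms.} Since $J\subseteq P$, there is a cocycle $z_j$ with values in $\zp(\psi)$ that is $1$ on $x_j$ and $0$ on the other generators. Apply the complex to $\zp[\varepsilon]/(\varepsilon^2)$ with the character $\psi(1+\varepsilon\theta_i)$. The resulting connecting map is cup product with $\theta_i$. So the coefficient of $T_i$ in $g_j$, as a power series in $T_0$ and the $T_i$, is $\theta_i\cup z_j$. This holds up to a unit independent of $i$ and $j$, which we remove by rescaling all the derivatives.

Now $H^1(G,\zp(\psi))$ is the direct sum of the groups $H^1(G_\Q,\zp(\omega^l\dia^\nu))$ over all $l$. Cup product with $\theta_i$ kills every summand except the one with $l=k-i$. That summand is generated by $c_{\psi\omega^{-i}}$, which is sent to $\mc L_i$. The classes $z_j$ and $c_{\omega^j\dia^\nu}$ both reduce to $\bar\theta_j$, so they differ by a multiple of $p$. Therefore
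\begin{equation}\label{linear}
\text{the coefficient of $T_i$ in $g_j$ lies in }
\begin{cases}\mc L_i(1+p\zp)&\text{if }i+j=k,\\ p\mc L_i\zp&\text{otherwise.}\end{cases}
\end{equation}

The group $\Delta$ acts on $T_0$ and the $T_i$ through distinct characters. Projecting to eigenspaces, we find that $J+P^2$ contains $T_0$ and every $\mc L_iT_i$. For $i\notin Z$, the number $\mc L_i$ is a unit. Choose elements of $J$ congruent modulo $P^2$ to $T_0$ and to the $T_i$ with $i\notin Z$, and let $B$ be the quotient of $\tL$ by them. Then $B$ is the power series ring over $\zp$ in the $T_i$ with $i\in Z$.

We keep the same names for images in $B$, so that $M=B/J$. The image of $P$ is the ideal $\mf n$ generated by the variables, and the eliminated variables lie in $\mf n^2$. By Lemma \ref{zeros} and \eqref{linear}, we have $p\mf n\subseteq J+\mf n^2$ and
\begin{equation}\label{linearB}
g_{k-i}\equiv\mc L_iT_i\bmod p^2\mf n+\mf n^2\qquad(i\in Z).
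\end{equation}

\emph{Step 3: a quadratic term.} Put $g=g_\gamma$. The terms of \eqref{fox} with $j\notin Z$ lie in $\mf n^3$. Hence
$$
g(\gamma-1)\equiv-\frac12\sum_{i\in Z}(\mc L_i+\mc L_{k-i})T_iT_{k-i}\bmod p^2\mf n^2+\mf n^3 .
$$
The constant term $\psi(\gamma)-1$ of $\gamma-1$ has valuation one, since $\nu$ is a unit. So $g\in\mf n^2$, and by Lemma \ref{zeros} its quadratic part is nondegenerate modulo $p$.

Suppose, for a contradiction, that $\dim M>1$. By Lemma \ref{algebra}, we have $|Z|=3$ and
\begin{equation}\label{shape}
J=(g)+\pi\mf n,\qquad\pi\in p+\mf n .
\end{equation}

\emph{Step 4: the Hilbert class field.} Let $\sigma=\gamma-\kappa(\gamma)^{1/2}$, with the square root taken in $1+p\zp$. Its constant term has valuation one, since $\nu\not\equiv\frac12$. The rings $B/(\pi)$ and $B/(\sigma)$ are therefore regular with the three variables as parameters, and $g$ has irreducible initial form in both. So $(g,\pi)$ and $(g,\sigma)$ are prime ideals with two-dimensional quotients.

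Let $\xi\colon\tG\to\mu_p\subset\zp[\mu_p]^\times$ be the character of order $p$ given by $\bar\theta_{1-k}$. It is locally trivial at $p$, so the local $H^2$ of $\zp[\mu_p](\xi\kappa)$ is infinite. As $\xi\neq1$, Poitou--Tate duality shows that the global $H^2$ maps to it with finite cokernel. By \eqref{basechange}, the ring homomorphism $\xi\kappa\colon\tL\to\zp[\mu_p]$ then kills $J$. It does not kill $\mf n$, since $\xi$ is nontrivial on $\tG^-$. By \eqref{shape}, it kills $g$ and $\pi$. It does not kill $\sigma$, since $\xi(\gamma)=1$. The two primes above are thus distinct, and so $\pi$ is nonzero in the domain $D=B/(g,\sigma)$.

\emph{Step 5: a self-dual character.} Put $T=T_{2k-1}$. We claim that there is a local homomorphism $\chi\colon D\to\mc O$ to a complete discrete valuation ring with finite residue field such that
$$
\chi(\pi)\neq0,\qquad\chi(\mf n)\mc O=\chi(T)\mc O .
$$
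Indeed, consider the chart $D[\mf n/T]$ of the blow-up of the maximal ideal. Its quotient by $T$ is the degree zero part of $(\gr_{\mf n}D)[1/T]$, which is a nonzero finitely generated $\fp$-algebra. Complete the chart at a maximal ideal containing $T$. By flatness, $\pi$ is not nilpotent in the completion. The quotient by a prime that is maximal among those not containing $\pi$ is a one-dimensional complete local domain, and we take $\mc O$ to be its normalization.

By \eqref{shape}, we may write $g_{1-k}\equiv\pi\tau\bmod g$ with $\tau\in\mf n$. Comparing linear terms with \eqref{linearB}, we see that $\tau$ is a unit multiple of $T$ modulo $p\mf n+\mf n^2$. Hence $\chi(\tau)$ generates $\chi(\mf n)\mc O$, and $\chi(g_{1-k})$ is a nonzero generator of $\chi(J)\mc O$. So
$$
H^2(G,\mc O(\chi))=\mc O/\chi(g_{1-k})\mc O
$$
is finite and cyclic. The connecting map takes $\bar\theta_{1-k}$ to the class of $\chi(g_{1-k})/\varpi$, which is not zero.

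On the other hand, $\chi(\gamma)^2=\kappa(\gamma)$, and complex conjugation inverts $\tG^-$, so $\chi\chi^c=\kappa$. Since $\bar\theta_{1-k}$ is locally trivial, this contradicts Lemma \ref{cassels}.
\end{proof}

Theorem \ref{main1} follows from the next result.

\begin{corollary}
The hypotheses of Theorem \ref{exact} hold for $p=37$, $59$ and $67$. For these primes, $h=19$, $30$ and $34$, respectively.
\end{corollary}

\begin{proof}
Vandiver's conjecture holds and $X_K\cong\zp$, with $k=32$, $44$ and $58$ \cite{wash}. The sets $Z$ are $\{5,27\}$, $\{15,29,51\}$ and $\{9,29,49\}$. For positive $m\equiv k\bmod p-1$, the number $B_m/m$ is divisible by $p^2$ if and only if $m\equiv\nu\bmod p$. This divisibility holds for $m=284$, $914$ and $3292$, respectively \cite{johnson,kellner}. So $\nu\equiv25$, $29$ and $9$, and condition a holds.

For condition b, we solve the relations of Lemma \ref{steinberg} to first order. For $d=0,1$, put
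$$
f_d(u,v)=\sum\Big(\frac{u'v-uv'}{p}\Big)^d[u',v'] ,
$$
where $(u',v')$ runs over the pairs modulo $p^2$ that are congruent to $(u,v)$ modulo $p$, taken up to scaling by $1+p\Z$. By the projection formula, $f_0(u,v)=(1-\zeta_p^u)\cup(1-\zeta_p^v)$. The cup product on cyclotomic $p$-units of $F$ is surjective for $p<1000$ \cite[Corollary 5.9]{sh-eis}, so $f_0\neq0$.

For an integer $x$ prime to $p$, set $a_x=f_0(x,1)$ and $b_x=f_1(x,1)$. Then $a_{-x}=a_x$ and $b_{-x}=-b_x$. If $u\equiv xv\bmod p$, homogeneity gives
\begin{equation}\label{reduce}
f_0(u,v)=v^{2-k}a_x,\qquad f_1(u,v)=v^{4-k}b_x-v^{3-k}\,\frac{u-xv}{p}\,a_x .
\end{equation}
Put $\alpha=2^{2-k}$. A linear substitution multiplies $u'v-uv'$ by its determinant, so Lemma \ref{steinberg} yields, for $1\le x\le n$,
\begin{align}
f_d(1,x)&=(-1)^{d+1}f_d(x,1),\label{r1}\\
f_d(x,1)&=f_d(x,x+1)+f_d(x+1,1),\label{r2}\\
2^d(2+\alpha)f_d(x,1)&=f_d(2x,1)+f_d(x,2)+f_d(2x,x+1)+f_d(x+1,2).\label{r3}
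\end{align}
By \eqref{reduce}, these are linear equations over $\fp$ in the $a_x$ and $b_x$ with $1\le x\le n$. We need \eqref{r3} only for $x\le6$. With $x\le3$, and with the help of \eqref{r1} and \eqref{r2}, it gives for all three primes
$$
a_1=b_1=b_2=0,\quad 2a_4=(3+\alpha)a_2,\quad a_6=a_2+a_3,\quad b_6=(5+6\alpha)b_3 .
$$
Equations \eqref{r1} and \eqref{r2} then express every unknown in terms of those with $x\le5$, together with $x=7$ if $p=67$. After this elimination, the following equations remain.
$$
\begin{array}{c|l|l}
37&a_3-a_4=0&b_6=11\\
&10a_2-11a_5+a_6=0&26b_3-b_4+29b_5+29=0\\
&&30b_3+6b_4+22b_5+31=0\\\hline
59&8a_2+a_3+a_5=0&b_3+10b_4+26b_5+7=0\\
&53a_2+50a_3+31a_5=0&29b_3+37b_4+5b_5+46=0\\
&&51b_3+10b_4+17b_5+22=0\\\hline
67&19a_2+a_3+52a_5+43a_7=0&29b_3+38b_5+23b_7+61=0\\
&39a_2+13a_3+35a_5+38a_7=0&b_3+13b_4+29b_5+7b_7+45=0\\
&48a_2+3a_3+64a_5+31a_7=0&65b_3+3b_5+44b_7+6=0\\
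&&28b_3+37b_5+35=0
\end{array}
$$
The equations for the $a_x$ determine them all as multiples of $a_2$. So $a_2\neq0$, and the last column is written with the normalization $a_2=1$. Each system then has a unique solution, listed here for $x=1,\dots,n$.
\begin{center}\small
\begin{tabular}{ccp{0.76\textwidth}}
$37$&$a_x$&0, 1, 15, 15, 36, 16, 17, 25, 35, 0, 0, 35, 8, 25, 27, 15, 6, 26\\
&$b_x$&0, 0, 22, 16, 13, 11, 30, 15, 9, 13, 18, 5, 14, 6, 21, 8, 2, 24\\\hline
$59$&$a_x$&0, 1, 32, 54, 19, 33, 19, 7, 36, 9, 36, 58, 38, 47, 51, 56, 42, 11, 51, 26, 19, 30, 16, 33, 41, 11, 21, 43, 50\\
&$b_x$&0, 0, 34, 19, 7, 55, 53, 26, 58, 3, 36, 34, 0, 34, 6, 32, 14, 40, 25, 53, 55, 30, 13, 46, 48, 6, 56, 55, 34\\\hline
$67$&$a_x$&0, 1, 11, 11, 60, 12, 14, 53, 42, 42, 16, 3, 15, 32, 24, 0, 64, 56, 28, 4, 0, 33, 30, 21, 22, 44, 32, 39, 45, 10, 46, 64, 7\\
&$b_x$&0, 0, 16, 4, 63, 28, 10, 14, 37, 16, 48, 59, 15, 55, 36, 47, 13, 44, 43, 20, 4, 39, 40, 6, 27, 51, 55, 31, 48, 33, 34, 7, 30
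\end{tabular}
\end{center}
From the definitions,
$$
e_i=2\sum_{x=1}^nx^{i-1}a_x,\qquad e'_i=2\sum_{x=1}^nx^{i-2}\big(b_x+xq(x)a_x\big).
$$
Thus $e_1=12$, $10$ and $20$, respectively. The ratios $e_i/e_1$ for $i=1,3,\dots,p-2$, first computed in \cite{mcs}, are as follows.
\begin{center}\small
\begin{tabular}{cp{0.82\textwidth}}
$37$&1, 26, 0, 36, 1, 35, 31, 34, 3, 6, 2, 36, 1, 0, 11, 36, 11, 26\\\hline
$59$&1, 45, 21, 30, 14, 35, 5, 0, 48, 57, 7, 52, 2, 11, 0, 54, 24, 45, 29, 38, 14, 58, 27, 32, 15, 0, 44, 27, 32\\\hline
$67$&1, 45, 38, 56, 0, 47, 62, 9, 29, 15, 65, 26, 45, 57, 0, 10, 22, 41, 2, 52, 38, 58, 5, 20, 0, 11, 29, 22, 66, 2, 24, 43, 65
\end{tabular}
\end{center}
They vanish exactly on $Z$. On $Z$, we find
$$
\begin{array}{lll}
p=37:&e'_5=e'_{27}=26,\\
p=59:&e'_{15}=e'_{29}=17,&e'_{51}=12,\\
p=67:&e'_9=e'_{49}=26,&e'_{29}=38 .
\end{array}
$$
None of these is zero, so condition b holds.
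\end{proof}

\section{Commutativity of the unramified pro-$p$ Galois group}

We now drop the assumption of Vandiver's conjecture. Let $\mc V\subset\mc U$ be the inverse limits, under norms, of the $p$-completed unit groups and $p$-unit groups of the fields $F_m$. Put $\bar X=X_K/pX_K$.

Any two characters $b,c\in\Hom(\bar X,\fp)$ are defined over $F_m$ for large $m$, and they lift uniquely to $H^1_c(G_{F_m},\fp)$. For $u=(u_m)\in\mc U$, set
\begin{equation}\label{rho}
\rho(u)(b\wedge c)=\tr(u_m\cup b\cup c)=\pm\,c(u_m\cup b).
\end{equation}
In the last expression, $u_m\cup b$ is viewed in $H^2(G_{F_m},\mu_p)=A_m/pA_m$. By the projection formula, this does not depend on $m$. It defines a $\Gal(K/\Q)$-equivariant map $\rho\colon\mc U\to\bigwedge^2\bar X$. The following lemma is a form of central class field theory; see \cite{ozaki,okano} for its use over $\zp$-extensions.

\begin{lemma}\label{central}
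The group $\mf G_K$ is abelian if and only if $\rho(\mc V)=\bigwedge^2\bar X$.
\end{lemma}

\begin{proof}
The group $H^2(\mf G_{F_m},\Q_p/\zp)$ injects into the second \'etale cohomology group of the ring of integers of $F_m$ with the same coefficients. By Artin--Verdier duality, the latter is dual to the $p$-completed unit group. In the limit, we obtain a surjection $\mc V\to H_2(\mf G_K,\zp)$. We also have the exact sequence
$$
H_2(\mf G_K,\zp)\to H_2(X_K,\zp)\to[\mf G_K,\mf G_K]/[[\mf G_K,\mf G_K],\mf G_K]\to0,
$$
in which $H_2(X_K,\zp)=\bigwedge^2X_K$. Pairing with $b\cup c$ shows that the composite $\mc V\to\bigwedge^2\bar X$ is $\pm\rho$. A pro-$p$ group is abelian exactly when the last term of the sequence vanishes, so the result follows from Nakayama's lemma.
\end{proof}

Let $\lambda=\sum_{k\in R}\lambda_k$. Let $\mc P$ be the set of pairs $(k,k')\in R^2$ such that either $k<k'$, or $k=k'$ and $\lambda_k\ge2$.

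\begin{theorem}\label{abelian}
If $\lambda=1$, then $\mf G_K$ is abelian. If $\lambda\ge2$, then $\mf G_K$ is abelian if and only if all of the following hold.
\begin{enumerate}
\item[a.] Vandiver's conjecture holds at $p$.
\item[b.] We have $\lambda_k\le3$ for all $k$, and $\lambda_k\ge2$ for at most one $k$.
\item[c.] The sums $k+k'$ for $(k,k')\in\mc P$ are distinct modulo $p-1$, and none of them is congruent to $2$.
\item[d.] We have $e_{1-k,k'}\neq0$ for all $k<k'$ in $R$, and $e'_{1-k,k}\neq0$ if $\lambda_k\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that Vandiver's conjecture fails, so that $\bar X^+\neq0$. The minus part of $\bigwedge^2\bar X$ is $\bar X^+\otimes\bar X^-$, which has dimension at least $\lambda$, while $\mc V^-=\zp(1)$ is procyclic. By Lemma \ref{central}, the group $\mf G_K$ is not abelian if $\lambda\ge2$.

If instead $\lambda=1$, then $H^1(G_K,\fp)^+$ is one-dimensional, since by Kummer theory it is a twist of the $p$-torsion in $\varinjlim A_m^-\cong(\Q_p/\zp)^\lambda$. So the dual of $\bar X$ has a basis $b,c$ with $b$ even and $c$ odd, both defined over $F$, and $b$ spans $H^1(G_K,\fp)^+$. The cup product of $b$ with a generator of $H^1(\Gamma,\fp)$ is therefore nonzero in
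$$
H^1(\Gamma,H^1(G_K,\fp))\subseteq H^2(G,\fp).
$$
That is, $\zeta_p\cup b$ is a nonzero element of the line $(A_1/pA_1)^-$, on which $c$ is injective. By \eqref{rho}, the image of $(\zeta_{p^m})_m$ spans $\bigwedge^2\bar X$, and $\mf G_K$ is abelian.

Now suppose that Vandiver's conjecture holds. If $\lambda=1$, then $\mf G_K$ is procyclic. In general, $\mc U^+$ is generated over $\Lambda[\Delta]$ by the projection of $u=(1-\zeta_{p^m})_m$. We have $\mc V^{(j)}=\mc U^{(j)}$ for $j\neq0$, and $\mc V^{(0)}=(\gamma-1)\mc U^{(0)}$. For $\rho(\mc V)$ to be all of $\bigwedge^2\bar X$, it is therefore necessary that
\begin{equation}\label{cyclic}
\text{each eigenspace of $\textstyle\bigwedge^2\bar X$ is $\Lambda$-cyclic, and $(\textstyle\bigwedge^2\bar X)^{(0)}=0$.}
\end{equation}

Put $t=\gamma-\gamma^{-1}$ and $Y_k=\bar X^{(1-k)}\cong\fp[t]/(t^{\lambda_k})$. Then $\bigwedge^2\bar X$ is a direct sum of nonzero modules indexed by $\mc P$, namely $Y_k\otimes Y_{k'}$ for $k<k'$ and $\bigwedge^2Y_k$ for $k=k'$. The group $\Delta$ acts on such a summand through $\omega^{2-k-k'}$. The map $x(t)\otimes y(t)\mapsto x(t)y(-t)$ identifies the $\Gamma$-coinvariants of $Y_k\otimes Y_{k'}$ with $\fp[t]/(t^{\min(\lambda_k,\lambda_{k'})})$. For $k=k'$, it turns the exchange of the factors into $t\mapsto-t$. The minimal numbers of generators of the two kinds of summand are thus $\min(\lambda_k,\lambda_{k'})$ and $\lfloor\lambda_k/2\rfloor$. Hence \eqref{cyclic} is equivalent to conditions b and c together.

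Assume these. Then $\rho(\mc V)=\bigwedge^2\bar X$ if and only if, for each summand, $\rho(u)$ is not killed by the nonzero $\Gamma$-invariant functional on that summand, which is unique up to scalars. Let $c_k$ span the $\Gamma$-invariants of $\Hom(Y_k,\fp)$. If $\lambda_k\ge2$, choose $c'_k\in\Hom(Y_k,\fp)$ with $(\gamma-1)c'_k=c_k$. The functionals in question are $c_k\wedge c_{k'}$ and $c'_k\wedge c_k$.

The character $c_k$ is defined over $F$, and $c'_k$ is defined over $F_2$. Their Kummer classes lie in $H^1(G_{F_2},\mu_p)^{(k)}$, which is free of rank one over $\fp[\Gal(F_2/F)]$ on the projection of $1-\zeta$. The kernel of $\gamma-1$ on this module is spanned by the first of the elements
$$
\prod_v(1-\zeta^v)^{v^{-k}},\qquad\prod_v(1-\zeta^v)^{v^{-k}q(v)},
$$
where $v$ runs over $(\Z/p^2\Z)^\times$, and $\gamma-1$ takes the second to a nonzero multiple of the first. These are therefore the Kummer classes of $c_k$ and $c'_k$, up to nonzero scalars and up to changing $c'_k$ by a multiple of $c_k$.

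Finally, the characters $c_k$ of $A_2$ factor through the norm $A_2\to A_1$, which is corestriction on $H^2$. By \eqref{rho} with $m=2$, the values of $\rho(u)$ on $c_k\wedge c_{k'}$ and $c'_k\wedge c_k$ are nonzero multiples of $e_{1-k,k'}$ and $e'_{1-k,k}$. So they are all nonzero exactly when d holds, and Lemma \ref{central} completes the proof.
\end{proof}

Theorem \ref{main3} follows, since condition b gives $\lambda\le r+2$. If Vandiver's conjecture holds, every $\lambda_k$ with $k\in R$ is $1$, and condition c holds, then condition d is the criterion of \cite[Theorem 5.2]{sh}.

\end{document}
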